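\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\title{Analyticity of the flow map for low-regularity solutions of the Camassa-Holm equations through a cubic ODE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glass and Sueur showed in \cite{GS} that, for the periodic Camassa-Holm equation associated with the $H^l$ inner product, $l\geq 1$, an initial velocity in $W^{2l-1,\infty}(\T)$ generates a flow which is analytic in time with values in $W^{2l-1,\infty}(\T)$. We give a short elementary proof. Along the flow, the derivatives of the velocity and the exponentials which make up the Green function solve a closed cubic differential equation in $L^\infty$. Analyticity then follows from the product rule. The same observation applies to the conservative solutions of the classical equation, across wave breaking.
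\end{abstract}

\section{Introduction}

Fix an integer $l\geq1$. This note concerns the following Cauchy problem on $\T=\R/\Z$:
\begin{equation}\label{CH}
\partial_t u+u\partial_x u=A^{-1}C(u),\qquad u(0,\cdot)=u_0,
\end{equation}
where
\begin{equation*}
A:=\sum_{j=0}^l(-1)^j\partial_x^{2j},\qquad
C(u):=A(u\partial_xu)-uA\partial_xu-2(\partial_xu)Au .
\end{equation*}
For $l=1$ this is the equation of Fuchssteiner and Fokas \cite{FF} and of Camassa and Holm \cite{CH}, known for its peaked solitons and its breaking waves. For any $l$ it governs the geodesics of the right-invariant $H^l$ metric on the diffeomorphisms of $\T$, see \cite{CK}. The term $C(u)$ is the derivative of a quadratic form in $u,\dots,\partial_x^{2l-1}u$, and this gives \eqref{CH} its meaning in $W^{2l-1,\infty}(\T)$, see \eqref{CHF} below.

For $l=1$, local well-posedness was obtained in $C^1(\T)$ by Misio{\l}ek \cite{M}, then for Lipschitz data by De Lellis, Kappeler and Topalov \cite{DKT}. Glass and Sueur \cite[Theorem 3]{GS} extended the latter result to all $l$ and all $u_0\in W^{2l-1,\infty}(\T)$. By their construction, these solutions satisfy
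\begin{equation}\label{class}
u\in C((-T,T)\times\T)\cap L^\infty_{\mathrm{loc}}\big((-T,T);W^{2l-1,\infty}(\T)\big).
\end{equation}
We need no other information about them, and an independent construction is given in the Appendix. The flow of such a solution is defined by
\begin{equation}\label{flow}
\xi(t,x)=x+\int_0^tu(s,\xi(s,x))\,ds .
\end{equation}
We let $x$ run over $\R$, so that $\xi(t,x+1)=\xi(t,x)+1$, and we say that $\xi$ lies in a space of functions on $\T$ when $\xi-\id$ does. Our purpose is to give a new proof of the main result of \cite{GS}.

\begin{Theorem}[{\cite[Theorem 4]{GS}}]\label{main}
Let $l\geq1$ and $u_0\in W^{2l-1,\infty}(\T)$. If $u$ satisfies \eqref{class} and solves \eqref{CH} in the sense of distributions, then
\begin{equation*}
\xi\in C^\omega\big((-T,T);W^{2l-1,\infty}(\T)\big).
\end{equation*}
\end{Theorem}

Let us compare the proof with the closest earlier arguments.
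\begin{itemize}
\item In \cite{GS} the commutator of $\partial_x^m$ with the $k$-th power of the material derivative is expanded, and its coefficients are bounded by a combinatorial induction. A second induction estimates the velocity and the pressure of smooth solutions. Rough solutions are then reached by approximation and continuous dependence.

\item Kappeler, Loubet and Topalov \cite{KLT} treat data in $H^s$, $s\geq 2l+2$, by showing that the geodesic vector field is analytic on a manifold of diffeomorphisms. They conjugate $A$ by a diffeomorphism, invert the result with the inverse function theorem, and extend it to complex values. For the Euler equations, the use of analytic differential equations in Banach spaces is due to Serfati \cite{Se} and Shnirelman \cite{Sh}. See also \cite{He}, and \cite{FZ,CVW} for Lagrangian recursions on the time derivatives.

\item Here we compute one time derivative of the given rough solution and arrive at the cubic system \eqref{sysU}--\eqref{sysE}. It contains only products and an integral: no space derivative, composition or inverse is left. We therefore need no iterated commutators, approximation, manifold of diffeomorphisms or holomorphic extension. All we use about $\xi(t,\cdot)$ is that it is bi-Lipschitz.
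\end{itemize}
Two ingredients are borrowed. For $l=1$, the exponential kernel was written in Lagrangian variables in the existence theories \cite{BC,HR,GHR,LPS}, and in \cite{LPS} the function $(\partial_xu)\circ\xi$ is a separate unknown. Making a differential equation polynomial by adjoining unknowns is a classical device in finite dimension, see for instance \cite{CPSW}. Our contribution is to combine them, for every $l$, by taking the transported kernel itself as an unknown.

\section{Proof of Theorem \ref{main}}\label{proof}

Set $n:=2l-1$, $u^{(j)}:=\partial_x^ju$ and $\uu:=(u^{(0)},\dots,u^{(n)})$. It is enough to work on $I:=(-\tau,\tau)$, with $0<\tau<T$. Choose $V>0$ such that $|u^{(j)}|\leq V$ a.e.\ on $I\times\T$ for $0\leq j\leq n$.

\subsection{Preliminary material}

\noindent{\bf The equation and its derivatives.}
For smooth $u$, the two terms of $C(u)$ containing $u^{(2l+1)}$ cancel. What remains is a linear combination of products $u^{(p)}u^{(r)}$ with $p<r\leq 2l$ and $r-p$ odd. By telescoping,
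\begin{equation*}
u^{(p)}u^{(r)}=\frac12\,\partial_x\sum_{i=0}^{r-p-1}(-1)^iu^{(p+i)}u^{(r-1-i)} .
\end{equation*}
Hence $C(u)=-\partial_xF(\uu)$ for a quadratic form $F$ on $\R^{n+1}$. As in \cite{CHK,GS}, equation \eqref{CH} is understood as
\begin{equation}\label{CHF}
Du=-\partial_xA^{-1}F(\uu),\qquad\text{where }\ Df:=\partial_tf+\partial_x(uf)-u^{(1)}f .
\end{equation}
Written in this way, the material derivative $Df$ is a distribution for every bounded $f$. If $\partial_xf$ is bounded too, then $Df=\partial_tf+u\partial_xf$ and $\partial_xDf=D\partial_xf+u^{(1)}\partial_xf$. Thus, for $0\leq j\leq n$,
\begin{equation}\label{leib}
\partial_x^jDu=Du^{(j)}+q_j(\uu),
\end{equation}
where $q_j$ is the quadratic form in $u^{(1)},\dots,u^{(j)}$ given by $q_0=0$ and
\begin{equation}\label{q}
q_{j+1}(\uu)=\partial_x\big(q_j(\uu)\big)+u^{(1)}u^{(j+1)} .
\end{equation}

\medskip
\noindent{\bf The Green function.}
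We have $A=a(\partial_x)$, where $(1+z^2)a(z)=1-(-z^2)^{l+1}$. So $a$ has $2l$ simple roots, all of modulus one. The letter $\lambda$ always ranges over these roots. For $0\leq j\leq n$, with $\delta$ the Kronecker symbol,
\begin{equation}\label{pf}
\frac{z^{j+1}}{a(z)}=(-1)^l\delta_{j,n}+\sum_\lambda\frac{\lambda^{j+1}}{a'(\lambda)}\,\frac1{z-\lambda}.
\end{equation}
Moreover $e^\lambda\neq1$, and one checks by differentiation that, for $g\in L^\infty(\T)$,
\begin{equation*}
(\partial_x-\lambda)^{-1}g\,(x)=\frac1{1-e^\lambda}\int_{x-1}^xe^{\lambda(x-y)}g(y)\,dy .
\end{equation*}
Apply $\partial_x^j$ to \eqref{CHF}, use \eqref{leib}, and read \eqref{pf} as an identity between Fourier multipliers. This gives, for $0\leq j\leq n$,
\begin{equation}\label{euler}
Du^{(j)}(x)=-Q_j(\uu(x))-\sum_\lambda c_\lambda\lambda^{j+1}\int_{x-1}^xe^{\lambda(x-y)}F(\uu(y))\,dy,
\end{equation}
with $Q_j:=q_j+(-1)^l\delta_{j,n}F$ and $c_\lambda:=\big((1-e^\lambda)a'(\lambda)\big)^{-1}$. In particular $Du^{(j)}$ is bounded on $I\times\T$.

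\medskip
\noindent{\bf Transport along the flow.}
By Gronwall's lemma, the difference quotients of $\xi(t,\cdot)$ lie in $[e^{-V\tau},e^{V\tau}]$. Since $|\partial_t\xi|\leq V$, the map $\Phi(t,x):=(t,\xi(t,x))$ is a bi-Lipschitz bijection of $I\times\T$. Its Jacobian is $\rho:=\partial_x\xi$. We need the following standard form of the chain rule.

\begin{Lemma}\label{transport}
One has $\partial_t\rho=\rho\,(u^{(1)}\circ\Phi)$. If $f$ and $Df$ belong to $L^\infty(I\times\T)$, then $\partial_t(f\circ\Phi)=(Df)\circ\Phi$. Both identities hold in the sense of distributions.
\end{Lemma}

\begin{proof}
For $\varphi\in C_c^\infty(I\times\T)$, the function $\psi:=\varphi\circ\Phi^{-1}$ is Lipschitz with compact support, and $(\partial_t\psi+u\partial_x\psi)\circ\Phi=\partial_t\varphi$ a.e. Testing $\partial_tf+\partial_x(uf)=Df+u^{(1)}f$ against $\psi$ and changing variables, we get
\begin{equation*}
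\partial_t\big(\rho\,(f\circ\Phi)\big)=\rho\,\big((Df+u^{(1)}f)\circ\Phi\big) .
\end{equation*}
The case $f=1$ is the first identity. Both $\rho$ and $\rho\,(f\circ\Phi)$ thus have bounded time derivatives, and $\rho\geq e^{-V\tau}$, so the quotient rule gives the second one.
\end{proof}

\noindent{\bf Polynomial differential equations.}
By a polynomial on a Banach space $X$ we mean a finite sum of maps $Z\mapsto B(Z,\dots,Z)\in X$, with $B$ multilinear and bounded. The next lemma is classical.

\begin{Lemma}\label{poly}
If $N$ is a polynomial on $X$, every $C^1$ solution of $Z'=N(Z)$ on an open interval is analytic with values in $X$.
\end{Lemma}

\begin{proof}
Adjoining a scalar unknown constantly equal to $1$, we may assume that $Z'=B(Z,\dots,Z)$ for a single $d$-linear map $B$, with $d\geq1$. Work on a compact subinterval, where $\|Z\|\leq M$. By the product rule, the derivative of a term built from $B$ and $Z$ is the sum of the terms obtained by replacing one copy of $Z$ with $B(Z,\dots,Z)$. Hence $Z$ is smooth, and $\partial_t^kZ$ is a sum of
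\begin{equation*}
\prod_{i=0}^{k-1}\big(1+i(d-1)\big)\leq d^k\,k!
\end{equation*}
terms, each made of $k$ copies of $B$ and $1+k(d-1)$ copies of $Z$. Therefore
\begin{equation}\label{bound}
\|\partial_t^kZ\|\leq M\,k!\,\big(d\,\|B\|\,M^{d-1}\big)^k ,
\end{equation}
and Taylor's formula shows that $Z$ is analytic.
\end{proof}

\subsection{Core of the proof}

The unknowns are
\begin{equation*}
U_j:=u^{(j)}\circ\Phi\quad(0\leq j\leq n),\qquad
E_\lambda(t,x,y):=e^{\lambda(\xi(t,x)-\xi(t,y))}\rho(t,y),
\end{equation*}
where $(x,y)$ runs over $S:=\{0<x<1,\ x-1<y<x\}$. We write $U:=(U_0,\dots,U_n)$ and $E:=(E_\lambda)_\lambda$.

By Lemma \ref{transport} and \eqref{euler}, the bounded functions $\rho$ and $U_j$ have bounded time derivatives. After a modification on a null set, they are thus Lipschitz curves from $I$ to $L^\infty(\T)$. The relations
\begin{equation}\label{chain}
\partial_x\xi=\rho,\qquad\partial_xU_j=\rho\,U_{j+1}\quad(0\leq j<n)
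\end{equation}
hold for almost every $t$ by the chain rule. They then hold for every $t$, because both sides are continuous in time with values in $\mathcal D'(\T)$. In particular $\rho(0)=1$, and $\partial_t\rho=U_1\rho$ yields
\begin{equation}\label{rho}
\rho(t)=\exp\int_0^tU_1(s)\,ds .
\end{equation}

\begin{Proposition}\label{Linfty}
The functions $U_0,\dots,U_n$ belong to $C^\omega(I;L^\infty(\T))$.
\end{Proposition}

\begin{proof}
Compose \eqref{euler} with $\Phi$, using Lemma \ref{transport} on the left. In the integral, change variables by $\xi(t,\cdot)$, which maps $(x-1,x)$ onto $(\xi(t,x)-1,\xi(t,x))$. We obtain the first of the equations
\begin{align}
\partial_tU_j(x)&=-Q_j(U(x))-\sum_\lambda c_\lambda\lambda^{j+1}\int_{x-1}^xE_\lambda(x,y)\,F(U(y))\,dy,\label{sysU}\\
\partial_tE_\lambda(x,y)&=\big(\lambda U_0(x)-\lambda U_0(y)+U_1(y)\big)\,E_\lambda(x,y).\label{sysE}
\end{align}
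The second one follows from $\partial_t\xi=U_0$ and $\partial_t\rho=U_1\rho$. Since $Q_j$ and $F$ are quadratic forms, the right-hand sides define a polynomial $N$ of degree three on
\begin{equation*}
X:=L^\infty(\T;\C)^{n+1}\times L^\infty(S;\C)^{2l}.
\end{equation*}
The curve $Z:=(U,E)$ is continuous in $X$ and satisfies $\partial_tZ=N(Z)$ in the sense of distributions. Hence $Z(t)=Z(0)+\int_0^tN(Z(s))\,ds$, so $Z$ is of class $C^1$ and Lemma \ref{poly} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\mathcal A_m:=C^\omega(I;W^{m,\infty}(\T))$. Since $W^{m,\infty}(\T)$ is a Banach algebra, $\mathcal A_m$ is stable under products, exponentials and integration in time. Furthermore, if $f$ and $\partial_xf$ are in $\mathcal A_m$, then $f\in\mathcal A_{m+1}$, because $f\mapsto(f,\partial_xf)$ identifies $W^{m+1,\infty}(\T)$ with a closed subspace of $W^{m,\infty}(\T)^2$.

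We claim that, for $0\leq m\leq n$,
\begin{equation*}
U_0,\dots,U_{n-m}\in\mathcal A_m .
\end{equation*}
For $m=0$ this is Proposition \ref{Linfty}. Suppose that it holds for some $m<n$. Then $U_1\in\mathcal A_m$, so $\rho\in\mathcal A_m$ by \eqref{rho}. For $j\leq n-m-1$, both $U_j$ and $\partial_xU_j=\rho\,U_{j+1}$ are then in $\mathcal A_m$, so $U_j\in\mathcal A_{m+1}$. This proves the claim.

For $m=n$ we get $U_0\in\mathcal A_n$. By \eqref{flow}, $\xi-\id=\int_0^tU_0\,ds$ belongs to $\mathcal A_n$, which is the assertion of the theorem.
\end{proof}

\begin{Remark}
The proof also gives a counterpart of the velocity estimate in \cite[Proposition 1]{GS}. Measure $E_\lambda$ in the norm $\operatorname{ess\,sup}_x\int_{x-1}^x|E_\lambda|\,dy$. This is at most $e$, since $|\lambda|=1$, $0\leq\xi(x)-\xi(y)\leq1$ on $S$, and $\int_\T\rho=1$. Then $Z:=(1,U/V,E)$ has all its components of norm at most $e$, and solves $Z'=VB(Z,Z,Z)$ with $B$ bounded and depending only on $l$. By \eqref{bound}, there is $L=L(l)$ such that
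\begin{equation*}
\|\partial_t^kU_j\|_{L^\infty(I\times\T)}\leq e\,k!\,L^kV^{k+1}\qquad(k\geq0,\ 0\leq j\leq n).
\end{equation*}
\end{Remark}

\section{A concluding remark}

Glass and Sueur ask in \cite[Section 3]{GS} whether, for $l=1$, analyticity survives in the $H^1$ conservative theory. Lemma \ref{poly} gives a positive answer for the characteristics of the periodic theory \cite{HR,GHR}. This section is not used elsewhere.

We quote the following from \cite[Section 2]{GHR}. A periodic conservative solution is represented by a triple $(\xi,U,\nu)$, where $U=u\circ\xi$ and $\nu$ is the Lagrangian energy density. The function $\xi(t,\cdot)$ is nondecreasing, $\xi(0,\cdot)$ need not be the identity, and
\begin{equation*}
(\xi-\id,U,\nu)\in C^1\big([0,\infty);W^{1,1}(\T)\times W^{1,1}(\T)\times L^1(\T)\big).
\end{equation*}
With $\rho:=\partial_x\xi$ and $w:=\partial_xU$, one has
\begin{gather*}
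\partial_t\xi=U,\qquad\partial_tU=-P_1,\qquad\partial_t\rho=w,\\
\partial_tw=\tfrac12\nu+\big(\tfrac12U^2-P_0\big)\rho,\qquad
\partial_t\nu=-2P_1U\rho+(3U^2-2P_0)w,
\end{gather*}
where, for $j=0,1$,
\begin{equation*}
P_j(x)=\frac14\int_\R\operatorname{sign}(y-x)^j\,e^{-|\xi(x)-\xi(y)|}\,(U^2\rho+\nu)(y)\,dy .
\end{equation*}

Put $K_\pm(x,y):=e^{\pm(\xi(x)-\xi(y))}$, so that $\partial_tK_\pm=\pm(U(x)-U(y))K_\pm$. Summing over the periods gives
\begin{equation*}
P_j(x)=\frac1{4(e-1)}\int_{x-1}^x\big(K_++(-1)^je\,K_-\big)(x,y)\,(U^2\rho+\nu)(y)\,dy .
\end{equation*}
Thus $(U,\rho,w,\nu,K_+,K_-)$ is a $C^1$ solution of a polynomial differential equation in $C(\T)\times L^1(\T)^3\times C(\overline S)^2$, the kernels being restricted by the periodicity condition $K_\pm(1,y+1)=K_\pm(0,y)$. By Lemma \ref{poly}, $\xi\in C^\omega((0,\infty);W^{1,1}(\T))$. In particular each characteristic $t\mapsto\xi(t,x)$ is analytic on $(0,\infty)$, including at the times of wave breaking.

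\section*{Appendix. Existence of the solutions}

The proof of Theorem \ref{main} does not use this appendix. Its purpose is to show, without relying on \cite{DKT,GS}, that every $u_0\in W^{n,\infty}(\T)$ gives rise to a solution in the class \eqref{class}. As in \cite{LPS}, we solve for independent unknowns and then check the relations \eqref{chain}.

Take real unknowns $\xi-\id,U_0,\dots,U_{n-1}$ in $W^{1,\infty}(\T)$ and $U_n,\rho$ in $L^\infty(\T)$. Set
\begin{equation*}
P_j(x):=\sum_\lambda c_\lambda\lambda^{j}\,e^{\lambda\xi(x)}\int_{x-1}^xe^{-\lambda\xi(y)}\rho(y)F(U(y))\,dy .
\end{equation*}
These functions are periodic and Lipschitz, and they are real because the set of roots is stable under conjugation. Consider
\begin{equation*}
\partial_t\xi=U_0,\qquad\partial_t\rho=U_1\rho,\qquad\partial_tU_j=-Q_j(U)-P_{j+1}\quad(0\leq j\leq n),
\end{equation*}
with the data $\xi=\id$, $\rho=1$, $U_j=\partial_x^ju_0$. For $j<n$ the form $Q_j=q_j$ does not involve $U_n$. The right-hand side therefore maps the space of unknowns into itself, and it is Lipschitz on bounded sets. Picard's theorem provides a $C^1$ solution on some interval $[-T,T]$.

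Let $\varepsilon_{-1}:=\partial_x\xi-\rho$ and $\varepsilon_j:=\partial_xU_j-\rho\,U_{j+1}$ for $0\leq j<n$. These vanish at $t=0$. Write $\equiv$ for equality up to a linear combination of the $\varepsilon_i$ with bounded coefficients. For $0\leq j<n$, multiplying \eqref{pf} by $z$ and letting $z\to\infty$ gives $\sum_\lambda\lambda^{j+1}/a'(\lambda)=(-1)^l\delta_{j+1,n}$. From this and \eqref{q} we get
\begin{align*}
\partial_xP_{j+1}&\equiv\rho\,\big(P_{j+2}+(-1)^l\delta_{j+1,n}F(U)\big),\\
\partial_x\big(q_j(U)\big)&\equiv\rho\,\big(q_{j+1}(U)-U_1U_{j+1}\big).
\end{align*}
Adding these, we find
\begin{equation*}
\partial_t\partial_xU_j\equiv\rho\,U_1U_{j+1}-\rho\,\big(Q_{j+1}(U)+P_{j+2}\big)=\partial_t(\rho\,U_{j+1}),
\end{equation*}
that is, $\partial_t\varepsilon_j\equiv0$. Also $\partial_t\varepsilon_{-1}=\varepsilon_0$. By Gronwall's lemma all the $\varepsilon_i$ vanish, and \eqref{chain} holds.

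Since $\rho$ is given by \eqref{rho}, the map $\Phi$ is bi-Lipschitz. So $u:=U_0\circ\Phi^{-1}$ is Lipschitz, and $u^{(j)}=U_j\circ\Phi^{-1}$ for $j\leq n$ by \eqref{chain}. This gives \eqref{class}. Undoing the change of variables turns $\partial_tU_0=-P_1$ into \eqref{CHF}.

Finally, $u$ is weakly continuous in time with values in $H^n(\T)$, and $\|u(t)\|_{H^n}^2=\sum_j\int_\T U_j^2\rho\,dx$ is continuous. Hence $u\in C((-T,T);H^n(\T))$. By \eqref{CHF}, $\partial_tu$ takes its values in $W^{n-1,\infty}(\T)$ and is continuous in $H^{n-1}(\T)$. So $u$ belongs to the class in which \cite[Theorem 3]{GS} is stated.

\end{document}
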